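\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\title{Silent Review}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal with a bounded reward can review an agent at any time, tell him anything about his performance, and end the relationship when she likes. The agent chooses hidden effort at every instant. We show that her optimal policy is Wald's sequential probability ratio test, run in secret. With Brownian output the policy is explicit, and it is exactly optimal once the reward covers nine units of effort, subject to a mild profitability condition. For large rewards it is exactly optimal under every i.i.d.\ monitoring technology with bounded likelihood ratios. Under a fixed deadline, we find the exact payment cap below which review improves on a terminal contract that induces full effort.
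\end{abstract}

\section{Introduction}

Many organizations have one large thing to give: tenure, a partnership, or a capped bonus. They must decide when to look at an employee's record, what to tell him about it, and when to reach a verdict. \citet{CKLT}, henceforth CKLT, show that a bound on rewards can make an interim review valuable. They solve for the best use of one public review before a fixed deadline, and they leave multiple reviews and flexible deadlines open. Both are parts of a larger question. Among all ways of reviewing, informing, dismissing and paying an agent, which is best?

The obstacle is that the principal may hide what she sees. An agent who has shirked then holds private beliefs about his own record, and his promised utility no longer summarizes his incentives. He may procrastinate, coast, give up, or alternate among these, and a policy has to deter every such plan.

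Our first result answers the question for the Brownian technology of CKLT when the principal also chooses the ending date. She keeps a running score, the log-likelihood ratio of work against idleness. She pays the maximal reward $M$ when the score reaches an upper threshold and dismisses the agent without pay when it reaches a lower one. Until then she says nothing. The thresholds are constant and solve two elementary equations. The result requires $M\ge9c$, where $c$ is the flow cost of effort, and a profitability condition that is automatic when $c\le0.93$. Of the four rungs in CKLT's incentive ladder, only the good stop and the bad stop remain.

The proof rests on a property of the sequential test that appears to be new. An agent who faces such a test, and who learns only that it has not yet ended, does best either to work throughout or never to work. An infinite family of incentive constraints therefore reduces to one. The constant nine in this property is sharp.

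Our second set of results measures what silence and review are worth. The optimal policy loses an exponentially small amount as $M$ grows, whereas the loss is unbounded if the agent can watch his output. With a fixed deadline, we give a closed-form cap above which no review system beats CKLT's terminal contract. Below that cap, a single silent review at any date strictly improves on it.

Our third result shows that the optimal policy does not depend on normality. In discrete time, for every i.i.d.\ signal with bounded likelihood ratios, a silent Wald test is exactly optimal once the reward is large enough. This covers every finite signal with full support.

\paragraph{Related Literature}
We take the technology, the payment bound, and the terminal benchmark from CKLT. That delaying or withholding information can save on incentives goes back to \citet{Radner}, \citet{AMP} and \citet{Fuchs}. \citet{SW} bound this gain in discounted repeated games and show that it does not improve the power rate of convergence to efficiency. We take a different limit and solve for the optimum itself. The closest exact solution is that of \citet{EGR}, who design feedback and rewards jointly when performance is an all-or-nothing signal. Here evidence accumulates gradually and is never conclusive.

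Two-threshold monitoring appears in \citet{GS}, where the agent chooses effort once and the principal then buys observations of a diffusion. Sequential likelihood ratios also appear in \citet{VSM}, where a provider picks one of two policies and the contract must be robust to the stopping rule, and in \citet{CGR}, where the concern is hidden type. Our upper bound on profit is a one-time effort problem of this kind, and solving it is the classical problem of \citet{WW} and \citet{Shiryaev}. The idea that complete shirking can be the binding deviation is familiar from static multitask models \citep{BG}. Our contribution is to show that the bound is attained when the agent can revise his effort throughout the test, knowing that his effort affects when it ends.

\paragraph{Organization}
Section~\ref{sec:env} defines policies, and Section~\ref{sec:opt} finds the optimal one. Section~\ref{sec:value} studies transparency and deadlines. Section~\ref{sec:gen} treats general signals, and Section~\ref{sec:conc} concludes. Proofs are in the Appendix.

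\section{Environment}\label{sec:env}

A principal (she) commits to a policy for an agent (he). Both are risk neutral and neither discounts. The horizon is $T\in(0,\infty]$, where $T=\infty$ means that no deadline is imposed. Output follows
\[
dX_t=\alpha_t\,dt+dW_t,\qquad X_0=0,
\]
where $W$ is a standard Brownian motion and $\alpha_t\in[0,1]$ is hidden effort. Total effort $N=\int_0^T\alpha_t\,dt$ costs the agent $cN$, with $c\in(0,1)$.

The principal observes output and a private randomization device, which generate a filtration $(\mathcal F_t)$. A \emph{policy} has three parts. The first is feedback, described by any subfiltration $(\mathcal G_t)$, which is all that the agent observes. The second is a payment $w\in[0,M]$, which may be any measurable function of the output path and the device. The third is a recommended strategy. A strategy is a $(\mathcal G_t)$-progressive effort process $\alpha$, and it induces a law $\Prb^\alpha$ on the canonical space by Girsanov's theorem. We write $\Prb^0$ and $\Prb^1$ for constant effort.

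The agent receives $\E^\alpha[w-cN]$. The principal's \emph{profit} is expected output less pay, $\E^\alpha[N-w]$. A policy is \emph{obedient} if its recommendation is a best response, and $\Pi_T$ is the supremum of profit over obedient policies. Policies may use any number of public or private reviews, at fixed, random or performance-dependent dates. To stop the agent is to fix his payment and ask for no more work.

Let $\mu=M/c$. Since idleness is free, obedience implies $c\E^\alpha N\le\E^\alpha w\le M$. Hence $\Pi_T\le(1-c)\mu$, which is the profit with observable effort and no deadline. The optimal policies below recommend only effort $0$ or $1$, and they remain optimal if effort is binary at each instant.

\section{The optimal review policy}\label{sec:opt}

\subsection{The silent test}

Define the \emph{score} $Y_t=X_t-t/2$. For $a,b>0$, the \emph{silent test} with thresholds $(-a,b)$ asks for full effort until
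\[
\tau=\inf\{t:Y_t\notin(-a,b)\},
\]
pays $w=M\ind\{Y_\tau\ge b\}$, and reveals nothing before $\tau$. Its width is $D=a+b$. For a general recommendation $\alpha$, the analogue of the score is the log-likelihood ratio of obedience against idleness,
\[
Z_t=\int_0^t\alpha_u\,dX_u-\frac12\int_0^t\alpha_u^2\,du .
\]

\begin{assumption}\label{as:main}
$M\ge9c$ and $(1-c)e^{M/(2c)}\ge6$.
\end{assumption}

The first inequality implies the second when $c\le0.93$. Some condition of the second kind is needed, because no policy earns a positive profit when $(1-c)e^{M/(2c)}\le e^{-1}$ (see the end of Appendix~\ref{app:A}).

\begin{proposition}\label{prop:main}
Let $T=\infty$ and suppose Assumption~\ref{as:main} holds. The equations
\begin{align}
(1-c)\bigl(e^b-e^{-a}\bigr)&=a+b-\frac M2,\label{eq:fit}\\
\frac{b}{1-e^{-b}}-\frac{a}{e^a-1}&=\frac{M}{2c}\label{eq:tie}
\end{align}
have a solution with $a>5$ and $b>4$. The silent test with these thresholds is obedient and is optimal among all policies, and
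\[
\Pi_\infty=\frac Mc\cdot\frac{1-e^{-a}}{1-e^{-a-b}}\,\bigl(1-c-e^{-b}\bigr).
\]
Every optimal policy has the same outcome up to pauses: effort is $0$ or $1$, it is zero whenever $Z_t\notin(-a,b)$, $Z_\infty\in\{-a,b\}$, and $w=M\ind\{Z_\infty=b\}$.
\end{proposition}

For example, $c=0.6$ and $M=6$ give $b\approx4.97$, $a\approx55.4$ and $\Pi_\infty\approx3.93$, against $4$ under observable effort. The asymmetry is typical. As $M$ grows, $b$ is close to $\mu/2$ while $a$ is close to $(1-c)e^{\mu/2}$. A poor record is punished almost entirely by a longer wait for the prize.

\subsection{Deriving the thresholds}

Whatever he is told, the agent can choose never to work. Pricing this one deviation gives a bound in which feedback plays no role.

\begin{lemma}\label{lem:bound}
For every $T\le\infty$ and $\lambda\ge0$, the profit of an obedient policy is at most
\begin{equation}\label{eq:lag}
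\E^\alpha\bigl[(1-\lambda c)N+w\,(\lambda-1-\lambda e^{-Z_T})\bigr].
\end{equation}
\end{lemma}

When $\lambda c>1$, a unit of work uses up more in incentives than it produces in output. In \eqref{eq:lag}, work is then a costly way of sampling evidence, and the principal faces Wald's problem. Equation~\eqref{eq:fit} is the smooth-fit condition for that problem. Equation~\eqref{eq:tie} makes the agent indifferent between always and never working.

\subsection{Why the agent keeps working}

The bound ignores every other deviation, and these are a real threat. Near the lower threshold, the expected cost of finishing can be many times the prize, so an agent who saw his score would give up. Even under silence, the absence of a verdict is news, and what it means depends on his past effort.

\begin{proposition}\label{prop:all}
Consider any silent test with $\mu\ge9$ and $2D-\mu\ge9$. Either always working or never working is a best response.
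\end{proposition}

Under a silent test, a strategy is a deterministic \emph{plan} $(\alpha_t)$ followed until $\tau$. Let $x_t=b-Y_t\in(0,D)$ be the distance to the prize, which has drift $\frac12-\alpha_t$. Write $\langle f_t,h\rangle=\E^\alpha[h(x_t);\tau>t]$, so that $f_t$ is the agent's unnormalized belief. The key step is a restriction on the beliefs that any plan can produce.

\begin{lemma}\label{lem:belief}
For every silent test, plan, date $t$, and number $\nu\ge9$,
\[
\langle f_t,\nu e^{-x}-1\rangle\ge0\quad\Longrightarrow\quad\langle f_t,\nu(1-e^{-x})-2x\rangle\ge0 .
\]
\end{lemma}

To read the lemma, ignore the lower threshold and set $\nu=\mu$. An idle agent at distance $x$ wins with probability $e^{-x}$, so the hypothesis says that one last instant of work is worth its cost. A working agent wins after an expected time $2x$, so the conclusion says that working to the end beats giving up. Thus an agent who would work a little would also finish. A mirror-image statement holds for shirking, and the two together yield Proposition~\ref{prop:all}.

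The constant nine cannot be lowered. Under constant work, the belief converges to the density proportional to $e^{-x/2}\sin(\pi x/D)$. Under that density the mean of $e^{-x}$ is below $(D^2+4\pi^2)/(9D^2+4\pi^2)$. If this number times $\mu/(1-e^{-D})$ is less than one, an agent who has waited long enough strictly prefers to give up, by \eqref{eq:JJ} below. This happens for every $\mu<9$ when $D$ is large. It also happens for the test given by \eqref{eq:fit}--\eqref{eq:tie} at $c=0.1$ and $M=8.9c$, where $D\approx73.4$.

\section{The value of silence and of review}\label{sec:value}

\subsection{The cost of transparency}

Call a policy \emph{transparent} if $\mathcal G_t=\mathcal F_t$ for all $t$, as in the standard continuous-time agency model. Call $(1-c)\mu$ minus profit the \emph{loss}.

\begin{proposition}\label{prop:trans}
Let $T=\infty$. As $M\to\infty$ with $c$ fixed, the loss of the optimal policy is asymptotic to $\mu e^{-\mu/2}$. The loss of every obedient transparent policy is at least $\frac12\log\bigl(2(1-c)\mu\bigr)$.
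\end{proposition}

A transparent policy must start the agent with enough rent to absorb early bad luck. A silent one need not, since he does not know when he has been unlucky. In the example above, transparency lowers profit from $3.93$ to less than $2.97$.

\subsection{When does review help under a deadline?}

The open-ended solution is the limit of the deadline problems.

\begin{corollary}\label{cor:long}
Under Assumption~\ref{as:main}, $\Pi_T\le\Pi_\infty$ for all $T$, and silent tests truncated at $T$ achieve profits converging to $\Pi_\infty$ as $T\to\infty$.
\end{corollary}

Now fix $T<\infty$, and let $\Phi$ and $\phi$ be the standard normal distribution and density. Following CKLT, put $\Delta(z)=\Phi(z)-\Phi(z-\sqrt T)$ and let $z_D$ be the smaller root of $M\Delta(z)=cT$. Their \emph{terminal contract} gives no feedback and pays $M$ if $X_T\ge T-z_D\sqrt T$. It induces full effort at every instant when $M\phi(z_D)\ge c\sqrt T$. CKLT show that one public review is harmful for sufficiently loose caps and helpful for sufficiently tight ones. Over all policies there is an exact dividing line,
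\[
M^*(T,c)=\frac{cT}{\Delta\bigl(\sqrt T/2+\log(1-c)/\sqrt T\bigr)} .
\]

\begin{proposition}\label{prop:deadline}
Suppose $z_D$ exists and $M\phi(z_D)>c\sqrt T$.
\begin{enumerate}
\item[(i)] If $M\ge M^*(T,c)$, the terminal contract is optimal among all policies.
\item[(ii)] If $M<M^*(T,c)$, then for every $s\in(0,T)$ some obedient policy with a single review at $s$ earns strictly more. It stops the agent with payment $M$ if $X_s$ exceeds a cutoff, and otherwise tells him only to continue.
\end{enumerate}
\end{proposition}

In CKLT's example, $T=1.5$ and $c=0.6$, the threshold is $M^*\approx2.51$. Part~(ii) contrasts with their finding that a very early public review is always harmful. Below the threshold, an early review helps if the score is kept secret.

\section{Beyond Brownian output}\label{sec:gen}

Let time be discrete, with no deadline. In period $t$ the agent chooses $\alpha_t\in\{0,1\}$ using past feedback. Work costs $c\in(0,1)$ and adds one unit of expected output. The principal sees a signal drawn independently from $P_{\alpha_t}$. Let $\xi_t$ be the value of $\log(dP_1/dP_0)$ at that signal.

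\begin{assumption}\label{as:gen}
$P_0$ and $P_1$ are distinct and mutually absolutely continuous, and $|\xi|\le K$ for some $K<\infty$.
\end{assumption}

Put $I=\E^1\xi>0$. Policies and silent tests are defined as before, with $Y_t=\sum_{i\le t}\xi_i$ and $Z_t=\sum_{i\le t}\alpha_i\xi_i$. Because the score may have atoms, we allow either threshold to belong to the continuation interval.

\begin{proposition}\label{prop:gen}
Under Assumption~\ref{as:gen} there is $M_0$ such that, for every $M\ge M_0$, a secret lottery over at most two silent tests is optimal among all policies. Their thresholds satisfy $b=IM/c+O(1)$ and $\log a=b+O(1)$. The loss is of exact order $Me^{-IM/c}$.
\end{proposition}

The lottery serves only to make the agent exactly indifferent between always and never working. The optimality is exact at each $M\ge M_0$, and it needs no ordering or shape condition on the signal.

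Lemma~\ref{lem:belief} is not available here, and two facts about random walks replace it. First, away from the lower threshold, a period of shirking raises the expected work that remains by an amount bounded away from zero. Second, an agent who has nearly always worked is unlikely to have a low score, however long he has waited. Plans that begin with nearly constant work are therefore worse than working. Plans that begin with nearly constant idleness are worse than idleness, and all other plans yield a negative payoff.

\section{Conclusion}\label{sec:conc}

When a bounded reward is large relative to the noise in performance, the best review system watches continuously, discloses nothing, and acts at two fixed thresholds. The rule that is most efficient for telling a worker from a shirker also deters every behavior in between.

We have not found the optimal policy for small rewards, where deviations other than idleness can bind. Nor have we found it under a fixed deadline outside case~(i) of Proposition~\ref{prop:deadline}. Discounting is also open: it would make a long wait for the prize costly to the agent even when he is idle.

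\appendix
\part*{Appendix}

\section{Proofs for Section~\ref{sec:opt}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Obedience gives $\E^\alpha N<\infty$, so $Z_T$ exists and is finite even when $T=\infty$. The martingale $e^{-Z_t}$ is the density of $\Prb^0$ with respect to $\Prb^\alpha$ on $\mathcal F_t$. Its limit is the density of the absolutely continuous part of $\Prb^0$. Since $w\ge0$, obedience implies
\[
\E^\alpha[w-cN]\ge\E^0w\ge\E^\alpha[we^{-Z_T}].
\]
Add $\lambda\,\E^\alpha[w-cN-we^{-Z_T}]\ge0$ to the profit.
\end{proof}

We use the following continuity property of silent tests. Suppose that starting points converge in law to a point of $(0,D)$ and that plans converge weak-$*$ in $L^\infty$. The paths of $x$ can then be coupled to converge locally uniformly. The limit path almost surely crosses a threshold as soon as it touches it, so the exit time and the exit side converge. Moreover $\tau$ has no atoms and has exponential tails uniformly over plans. Hence both parties' payoffs converge, as does $\langle f_t,h\rangle$ for continuous $h$.

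\begin{proof}[Proof of Lemma~\ref{lem:belief}]
\emph{A reference belief.} Put $\eta=2/(\nu-1)\le\frac14$ and $\omega=\sqrt{1/4-\eta}$. For $x>0$ let
\[
g(x)=e^{-x/2}\sinh(\omega x)/\omega ,
\]
read as $xe^{-x/2}$ when $\omega=0$. Then $g>0$, $g''+g'=-\eta g$, and $(\log g)''\ge-1/x^2$. Over $(0,\infty)$ we have $\int g=1/\eta$, $\int ge^{-x}=1/(2+\eta)$ and $\int xg=1/\eta^2$. Therefore
\begin{equation}\label{eq:g}
\int g\,(\nu e^{-x}-1)=0,\qquad\int g\,\bigl[\nu(1-e^{-x})-2x\bigr]=0 .
\end{equation}

\emph{Shape of beliefs.} Suppose first that the plan is smooth. Replace the starting point $b$ by a smooth density $f_0$ supported on a small interval around $b$ inside $(b/2,D)$, with $(\log f_0)''\le-4/b^2$ in its interior. A rescaling of $\exp(-1/(1-z^2))$ will do. The belief then has a smooth density that vanishes at $0$ and $D$ and solves
\begin{equation}\label{eq:fp}
\partial_uf=\tfrac12\partial_{xx}f+(\alpha_u-\tfrac12)\partial_xf .
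\end{equation}
Fix $t$ and $\varepsilon>0$. For $u\le t$ define
\[
G(u,x)=e^{-\eta u/2}\,g\Bigl(x+\varepsilon+\int_u^t(1-\alpha_r)\,dr\Bigr).
\]
This function also solves \eqref{eq:fp}. It is positive on $[0,t]\times[0,D]$ because $\alpha\le1$.

We use Sturm's theorem \citep{Matano,Angenent}: if a classical solution of \eqref{eq:fp} on this rectangle does not vanish at $x=0$ or $x=D$, then its number of sign changes in $x$ is nonincreasing in time. For any $C>0$, the solution $f-CG$ is negative at both ends. It has at most two sign changes at time zero, since $f_0/G(0,\cdot)$ is log-concave. So it has at most two at time $t$, and it cannot take the signs $+,-,+$ in that order. As $C$ is arbitrary, $f_t(x)/g(x+\varepsilon)$ is quasiconcave. Let $\varepsilon\downarrow0$ and extend $f_t$ by zero. Then $f_t/g$ is quasiconcave on $(0,\infty)$.

\emph{Comparing moments.} Choose $C>0$ so that $h=f_t-Cg$ satisfies $\int h\,(1-e^{-x})=0$. The hypothesis and \eqref{eq:g} give $(\nu-1)\int h\ge0$. The set $\{h>0\}$ is an interval with endpoints $0\le x_1<x_2\le D$. Let $A_0+A_1x$ be the line that meets $1-e^{-x}$ at $x_1$ and $x_2$. By concavity, $A_0\ge0$ and $A_1>0$, and $h\cdot(1-e^{-x}-A_0-A_1x)\ge0$ everywhere. Integrating gives $A_1\int xh\le-A_0\int h\le0$. By \eqref{eq:g},
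\[
\langle f_t,\nu(1-e^{-x})-2x\rangle=-2\int xh\ge0 .
\]

\emph{General plans.} If the hypothesis holds at $\nu$, it holds strictly at every $\nu'>\nu$. By continuity it holds at $\nu'$ for smooth approximations of the plan and the starting point. The conclusion at $\nu'$ passes to the limit. Now let $\nu'\downarrow\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Measure the agent's payoff in units of $c$. Let $\nu=\mu/(1-e^{-D})$ and $\tilde\nu=(2D-\mu)/(1-e^{-D})$, both at least $9$. From distance $x$, always working and never working yield
\[
V(x)=\mu-2x+\tilde\nu\,(e^{x-D}-e^{-D}),\qquad R(x)=\nu\,(e^{-x}-e^{-D}).
\]
Indeed, both equal $\mu$ at $0$ and $0$ at $D$, and $V''-V'=2$ and $R''+R'=0$. On $(0,D)$, direct substitution gives
\begin{equation}\label{eq:VR}
V-R>\nu(1-e^{-x})-2x,\qquad R-V>\tilde\nu(1-e^{x-D})-2(D-x).
\end{equation}

Fix a plan. Let $J_V(t)$ and $J_R(t)$ be the payoffs from following it until $t$ and then always or never working. Then $J_V-J_R=\langle f_t,V-R\rangle$. By It\^o's formula both functions are absolutely continuous, with
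\begin{equation}\label{eq:JJ}
J_R'=\alpha_t\langle f_t,\nu e^{-x}-1\rangle,\qquad J_V'=(1-\alpha_t)\langle f_t,\tilde\nu e^{x-D}-1\rangle .
\end{equation}
The process $D-x_t$ is the distance process of the reflected test under the plan $1-\alpha$, so Lemma~\ref{lem:belief} applies to it as well as to $x_t$. With \eqref{eq:VR}, the lemma gives
\begin{equation}\label{eq:signs}
J_R\ge J_V\ \Rightarrow\ \langle f_t,\nu e^{-x}-1\rangle<0,\qquad
J_V\ge J_R\ \Rightarrow\ \langle f_t,\tilde\nu e^{x-D}-1\rangle<0 .
\end{equation}
Thus $\max\{J_V,J_R\}$ is nonincreasing. It starts at $\max\{V(b),R(b)\}$ and converges to the payoff of the plan.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Thresholds.} Let $\beta(x)=x/(e^x-1)$, which is decreasing, while $x+\beta(x)$ is increasing. Equation~\eqref{eq:tie} reads $b+\beta(b)=\mu/2+\beta(a)$ and defines a continuous function $b(a)$. Since $\beta(4)<0.075$ and $\beta(5)<0.04$, for $a\ge5$ we have $b>4$ and
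\[
\mu/2-0.075<b<\mu/2+0.04 .
\]
At $a=5$, the left side of \eqref{eq:fit} exceeds the right side by at least
\[
(1-c)\bigl(e^b-e^{-5}-\mu/2\bigr)-5.04\ \ge\ 0.87(1-c)e^{\mu/2}-5.04\ >\ 0 .
\]
The difference tends to $-\infty$ as $a\to\infty$. So there is a solution with $a>5$, and it satisfies $2D-\mu>9$.

\emph{Obedience.} Optional stopping shows that the agent wins with probability $p_1=(1-e^{-a})/(1-e^{-D})$ under work and $p_0=e^{-b}p_1$ under idleness, and that $\E^1\tau=2(Dp_1-a)$. Equation~\eqref{eq:tie} is equivalent to $M(p_1-p_0)=c\E^1\tau$, which is $V(b)=R(b)$. Proposition~\ref{prop:all} gives obedience. The profit is $\E^1\tau-Mp_1=\mu p_1(1-c-e^{-b})$.

\emph{Optimality.} Put $\kappa=M/(2D)<c$ and $e^k=(e^b-e^{-a})/D$. Equation~\eqref{eq:fit} says that $1-\kappa=(1-c)e^k$, so $k>0$. With $\lambda=1/(1-e^{-k})$, the bound \eqref{eq:lag} becomes
\begin{equation}\label{eq:wald}
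(\lambda-1)\,\E^\alpha\bigl[w(1-e^{k-Z_\infty})-\kappa N\bigr].
\end{equation}
Define
\[
U(y)=\begin{cases}0,&y\le-a,\\ 2\kappa\,(y+a-1+e^{-y-a}),&-a\le y\le b,\\ M(1-e^{k-y}),&y\ge b.\end{cases}
\]
The definitions of $\kappa$ and $k$ make $U$ continuously differentiable. As a function of $e^{-y}$, the middle piece is strictly convex and the outer pieces are its tangent lines. Hence $U(y)\ge w(1-e^{k-y})$ for all $w\in[0,M]$, strictly on $(-a,b)$. Also $\frac12(U''+U')=\kappa\ind_{(-a,b)}$ away from the thresholds. Since $dZ=\frac12\alpha^2dt+\alpha\,dW$, It\^o's formula gives
\[
\E^\alpha U(Z_\infty)=U(0)+\kappa\,\E^\alpha\!\int_0^\infty\alpha_t^2\,\ind\{-a<Z_t<b\}\,dt\ \le\ U(0)+\kappa\,\E^\alpha N .
\]
So every obedient policy earns at most $(\lambda-1)U(0)$. For the silent test each inequality is an equality, including those in Lemma~\ref{lem:bound}.

Any optimal policy must also give equality. Then $\alpha_t^2\ind\{-a<Z_t<b\}=\alpha_t$ almost everywhere, so effort is binary and $Z$ stays in $[-a,b]$. Equality in $U(Z_\infty)\ge w(1-e^{k-Z_\infty})$ gives the remaining claims.
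\end{proof}

Finally, suppose $(1-c)e^{\mu/2}\le e^{-1}$. Take $D=\mu/2+1$, and define $b$ and $a=D-b$ by \eqref{eq:fit}. Then $e^b\ge1/(1-c)\ge e^D$, so $a\le0$. The upper bound just derived still applies, and now $U(0)=0$. No policy earns a positive profit.

\section{Proofs for Section~\ref{sec:value}}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
As $M\to\infty$, \eqref{eq:fit} gives $a\sim(1-c)e^b$ and \eqref{eq:tie} gives $b-\mu/2\to0$. The formula for $\Pi_\infty$ yields the first claim.

For an obedient transparent policy, let $v_t=\E^\alpha[w/c-\int_t^\infty\alpha\mid\mathcal F_t]$. Then $v_t\in[0,\mu]$ and $v_t\to w/c$. As in \citet{Sannikov}, martingale representation gives $dv=\alpha\,dt+\sigma\,dW$. Using $\alpha'=\alpha\ind\{\sigma\ge1\}$ until $t$ and obeying afterwards gains $c\,\E^{\alpha'}\int_0^t(\alpha'-\alpha)(\sigma-1)\,du$. Obedience therefore forces $\sigma\ge1$ almost everywhere on $\{\alpha>0\}$.

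The bounded process $e^{-2v}$ has drift $2e^{-2v}(\sigma^2-\alpha)\ge0$, so it is a submartingale. With $\bar v=\E v_0$, convexity gives
\[
e^{-2\bar v}\le\E^\alpha e^{-2w/c}\le1-\E^\alpha w/M+e^{-2\mu}.
\]
Let $A=(1-c)\mu$. The loss equals $A(1-\E^\alpha w/M)+\bar v$, which is at least $Ae^{-2\bar v}+\bar v-Ae^{-2\mu}$. The first two terms sum to at least $\frac12\log(2A)+\frac12$, and $Ae^{-2\mu}<\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
A policy that is obedient with a deadline remains obedient without one, so $\Pi_T\le\Pi_\infty$.

For the optimal test $V(b)=R(b)$, and \eqref{eq:signs} at $t=0$ gives $V'(b)<-1<R'(b)$. Keep $D$ fixed and lower $b$ by a small $\varepsilon$, so that $J_V(0)>J_R(0)$. We claim that always working is then the only best plan. For a best plan, $\max\{J_V,J_R\}$ is constant. Before the first time $t_0$ at which $J_V=J_R$, \eqref{eq:JJ} and \eqref{eq:signs} force $\alpha=1$ almost everywhere. If $t_0$ were finite, \eqref{eq:signs} and continuity would make $J_R$ decreasing just before $t_0$, so it could not rise to meet $J_V$.

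Now stop this test at $T$, paying nothing if it is unresolved. This changes both payoffs by $o(1)$ uniformly over plans as $T\to\infty$. By weak-$*$ compactness and continuity, best responses exist and converge to always working. Let $T\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deadline}]
Let $B_0=T-z_D\sqrt T$. Under the terminal contract, total effort $n$ gives the agent $j(n)=M\Phi((n-B_0)/\sqrt T)-cn$. We have $j(0)=j(T)$ and $j'(T)>0$, and $j'$ is strictly single-peaked. Hence $j'(0)<0$, and $j$ is maximized only at $0$ and $T$. The inequality $j'(0)<j'(T)$ says that $\ell=\exp(z_D\sqrt T-T/2)<1$. Put $\lambda=1/(1-\ell)$. Since $\Delta$ increases to the left of $\sqrt T/2$,
\[
M\ge M^*\iff\ell\le1-c\iff\lambda c\le1 .
\]
Also $\lambda-1-\lambda e^{-Y_T}\ge0$ exactly when $X_T\ge B_0$.

(i) If $\lambda c\le1$, then \eqref{eq:lag} is at most $(1-\lambda c)T+M\E^\alpha(\lambda-1-\lambda e^{-Z_T})^+$. Multiply $e^{-Z_T}$ by the stochastic exponential of $\int\sqrt{1-\alpha^2}\,dW'$, where $W'$ is an independent Brownian motion. The product has conditional mean $e^{-Z_T}$, and it has the law of $e^{-Y_T}$ under $\Prb^1$. By Jensen's inequality, profit is at most $(1-\lambda c)T+M\E^1(\lambda-1-\lambda e^{-Y_T})^+$. This is the profit of the terminal contract.

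(ii) Stop the agent with payment $M$ if $X_s\ge H$. Otherwise pay $M$ if $X_T\ge B$. Let $\pi=\Prb^1(X_s\ge H)$ and let $H\to\infty$. The review changes the payoff difference between always and never working by $O(\pi)$. Since $\Delta'(z_D)>0$, some $B=B_0+O(\pi)$ restores indifference.

The agent's payoff depends only on his planned totals $(n_1,n_2)\in[0,s]\times[0,T-s]$, and it converges in $C^1$ to $j(n_1+n_2)$. The limit is maximized only at the two extreme corners, and it strictly falls to first order in every feasible direction from them. For large $H$ the maximum is therefore still attained at those corners, and the policy is obedient.

By indifference, profit equals \eqref{eq:lag}. At a fixed $B$, adding the review changes \eqref{eq:lag} by
\[
(\lambda c-1)(T-s)\pi+M\,\E^1\bigl[\lambda-1-\lambda e^{-Y_T};\,X_s\ge H,\ X_T<B\bigr].
\]
The last term is at least $-\lambda M\,\Prb^0(X_s\ge H)=-o(\pi)$. Without the review, \eqref{eq:lag} is smooth in $B$ and maximized at $B_0$, so moving the bar costs $O(\pi^2)$. Since $\lambda c>1$, the net change is positive for large $H$.
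\end{proof}

\section{Proofs for Section~\ref{sec:gen}}

Throughout, $C$ is a constant that depends only on $(P_0,P_1,c)$ and may change from line to line.

\subsection{Shirking delays the prize}

Let $m(x)=\E^1\inf\{n\ge0:Y_n>x\}$. Thus $m(x)=0$ for $x<0$, and Wald's identity gives $m(x)\le(x+K)/I$ for $x\ge0$.

\begin{lemma}\label{lem:delay}
$\inf_{x\ge0}\bigl[\E^0m(x-\xi)-m(x)\bigr]>0$.
\end{lemma}

\begin{proof}
Let $H_j$ be the law of the first strict ascending ladder height of $Y$ under $\Prb^j$. A change of measure gives $H_0(dh)=e^{-h}H_1(dh)$. Let $F_0$ be the law of $\xi$ under $\Prb^0$, and let $H_-$ be the law of the first weak descending ladder height under $\Prb^0$. The latter has mass one and dominates $F_0$ on $(-\infty,0]$. The Wiener--Hopf factorization \citep[XII.3]{Feller} states that $\delta_0-F_0=(\delta_0-H_0)*(\delta_0-H_-)$.

The renewal equation is $m-m*H_1=m(0)\ind_{[0,\infty)}$. Hence $m-m*H_0=m(0)\ind_{[0,\infty)}+\Gamma$, where $\Gamma=m*(H_1-H_0)$ is nondecreasing. For $x\ge0$ the factorization gives
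\[
\E^0m(x-\xi)-m(x)=\int\bigl[\Gamma(x-h)-\Gamma(x)\bigr]H_-(dh)\ \ge\ \Prb^0(\xi\le-\gamma)\,\bigl[\Gamma(x+\gamma)-\Gamma(x)\bigr].
\]
Choose $\gamma>0$ with $\Prb^0(\xi\le-\gamma)>0$, taking $\gamma$ to be the span if $\xi$ is arithmetic.

The measure $d\Gamma$ is equivalent to $\sum_{n\ge1}H_1^{*n}$. Its support contains every positive finite sum of support points of $\xi$, as one sees by putting the negative terms first. Since $\xi$ takes both signs, these sums are dense in $(0,\infty)$ in the nonarithmetic case, and are all positive multiples of $\gamma$ otherwise. So $\Gamma(x+\gamma)-\Gamma(x)$ is bounded away from zero on compact subsets of $[0,\infty)$. By the renewal theorem \citep[XI.1]{Feller}, it has a positive limit as $x\to\infty$.
\end{proof}

Taking left limits gives the same bound, for $x>0$, when passage is defined by $Y_n\ge x$.

\subsection{Beliefs after a long silence}

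The strictly convex function $\E^1e^{-\theta\xi}$ equals one at $\theta=0$ and $\theta=1$. Let $\rho<1$ be its minimum and $\theta\in(0,1)$ the minimizer. Under $dQ=\rho^{-1}e^{-\theta\xi}dP_1$ the increments have mean zero. For an event $A$ determined by $u$ increments, starting from score $y$,
\begin{equation}\label{eq:tilt}
\Prb^1_y(A)=\rho^u\,\E^Q_y\bigl[e^{\theta(Y_u-y)};A\bigr].
\end{equation}
We first record a corridor estimate of a standard kind.

\begin{lemma}\label{lem:corridor}
If $D$ is large, then for every $y$ in the continuation interval and $1\le u\le2D^2$,
\[
Q_y\bigl(\tau>u,\ Y_u\ge\min\{y+\sqrt u,b\}-C\bigr)\ge(2u)^{-C}.
\]
\end{lemma}

\begin{proof}
Choose $\beta\in(0,1]$ with $Q(\xi\ge\beta)>0$ and $Q(\xi\le-\beta)>0$. Let $z=\min\{y+\sqrt u,b\}$ and $r_i=2K+\frac\beta4\sqrt{\min\{i,u-i\}}$, which is less than $D/2$. Let $\gamma_i$ be the point of $[-a+r_i,b-r_i]$ nearest to $y+(z-y)i/u$. Then $|\gamma_0-y|\le2K$, $\gamma_u\ge z-2K$, and $|\gamma_{i+1}-\gamma_i|\le\max\{u^{-1/2},|r_{i+1}-r_i|\}$.

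Call a step \emph{guided} if it has size at least $\beta$ and points toward the next $\gamma_i$. A guided step has probability bounded below and stays in the interval. If $u\ge\beta^{-2}$, it leaves $|Y_i-\gamma_i|$ at most the larger of $K$ and its previous value. Fix a large constant $n_0$. For $u\le4n_0$, making every step guided proves the claim.

For larger $u$, make the first and last $n_0$ steps guided. Cut the remaining steps into $O(\log u)$ dyadic blocks. On each block, the length and $\min\{i,u-i\}$ are comparable to some $n\ge n_0$, the radius $r_i$ is comparable to $\sqrt n$, and $\gamma$ has slope $O(n^{-1/2})$. Consider a walk that enters a block with $|Y_i-\gamma_i|\le r_i/2$. By Donsker's theorem and compactness of the rescaled curves, with probability bounded below it keeps $|Y_i-\gamma_i|<r_i$ and leaves the block with $|Y_i-\gamma_i|\le r_i/2$. Multiplying over the blocks proves the claim.
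\end{proof}

\begin{lemma}\label{lem:tail}
Let $B=\min\{a,b\}$ be large and $D\le e^{2B}$. There are $\zeta>0$ and numbers $\varepsilon_B$, tending to zero as $B\to\infty$, such that for all $t\ge0$ and $x\ge0$,
\[
\Prb^1(Y_t\le-x\mid\tau>t)\le(\rho^t+\varepsilon_B)e^{-\zeta x},\qquad
\Prb^0(Y_t\ge x\mid\tau>t)\le(\rho^t+\varepsilon_B)e^{-\zeta x}.
\]
\end{lemma}

\begin{proof}
Interchanging $P_0$ and $P_1$ reflects the score and leaves $\rho$ unchanged, so it suffices to prove the first bound.

\emph{Early dates.} By \eqref{eq:tilt}, $\Prb^1(Y_t\le-x)\le\rho^te^{-\theta x}$. This settles $t<B/K$, when $\tau>t$ surely. For $B/K\le t\le b^2$, Lemma~\ref{lem:corridor} gives $\Prb^1(\tau>t)\ge\rho^te^{\theta(\sqrt t-C)}(2t)^{-C}$. The ratio is then at most $\varepsilon_Be^{-\theta x}$.

\emph{A crude bound at late dates.} Let $t>b^2$, $n=\lfloor b^2\rfloor$ and $u=\min\{t,\lceil D^2\rceil\}$. Condition on survival to $t-u$ with score $y$. Either $y=0$ and $u=t$, or $\sqrt u\ge D$. In both cases $y+\sqrt u\ge b$. By \eqref{eq:tilt} and Lemma~\ref{lem:corridor}, the walk survives $u$ more steps with probability at least $\rho^ue^{\theta(b-y)}e^{-Cb}$. Using \eqref{eq:tilt} again, for any event $A$ determined by the last $n$ increments,
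\begin{equation}\label{eq:crude}
\Prb^1(A\mid\tau>t)\le e^{Cb}Q(A),\qquad\Prb^1(Y_t\le-x\mid\tau>t)\le e^{Cb-\theta x}.
\end{equation}
It remains to show that $\Prb^1(Y_t\le0\mid\tau>t)\le e^{-b/C}$. A weighted geometric mean of this bound and the second bound in \eqref{eq:crude} then proves the lemma.

Let $H$ count the positive increments among the last $n$. Let $p=P_1(\xi>0)$, and fix $q$ with $Q(\xi>0)<q<p$. Split $\{Y_t\le0,\tau>t\}$ into three parts.

\emph{The score reaches $b/2$ during $[t-n,t]$.} Condition on the first such date, and let $v\le n$ steps remain. Falling to zero has probability at most $\rho^ve^{-\theta b/2}$. Surviving has probability at least $\rho^vb^{-C}$ by Lemma~\ref{lem:corridor}. So this part has conditional probability at most $b^Ce^{-\theta b/2}$.

\emph{$H>qn$.} By \eqref{eq:crude} and Hoeffding's inequality, this part has conditional probability at most $e^{Cb-b^2/C}$.

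\emph{The remaining event $E$.} Let $r=\lfloor b/(4K)\rfloor$. Choose $r$ of the nonpositive increments among the last $n$ uniformly, and redraw them independently from $P_1(\cdot\mid\xi>0)$. This maps the law $\Prb^1(\cdot\mid H=h)$ to $\Prb^1(\cdot\mid H=h+r)$. It never lowers the path and raises it by at most $b/2$, so a path in $E$ still survives. Hence for $h\le qn$,
\[
\Prb^1(E,H=h)\le\frac{\Prb^1(H=h)}{\Prb^1(H=h+r)}\;\Prb^1(\tau>t,H=h+r).
\]
The ratio equals $\prod_{i=h}^{h+r-1}\frac{(i+1)(1-p)}{(n-i)p}$. Each factor is at most a constant less than one, because $q<p$ and $r=o(n)$. Summing over $h$ gives $\Prb^1(E\mid\tau>t)\le e^{-b/C}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gen}}

\paragraph{Step 1: the upper bound.}
For $\kappa\in(0,c/2]$, define $k>0$ by $e^k=(1-\kappa)/(1-c)$ and put $\lambda=1/(1-e^{-k})$. Lemma~\ref{lem:bound} and \eqref{eq:wald} hold as before. Let
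\[
G(y)=M(1-e^{k-y})^+,\qquad U(y)=\sup_\sigma\E^1_y\bigl[G(Y_\sigma)-\kappa\sigma\bigr],
\]
where $\sigma$ ranges over integrable stopping times. By standard optimal stopping theory \citep{Shiryaev}, $U(y)=\max\{G(y),\E^1U(y+\xi)-\kappa\}$, and it is optimal to stop on entering $\{U=G\}$. Thus $U(Z_t)-\kappa\sum_{i\le t}\alpha_i$ is a $\Prb^\alpha$-supermartingale, and every obedient policy earns at most $(\lambda-1)U(0)$.

Since $U$ is convex in $e^{-y}$, the set $\{U>G\}$ is an interval $(-a,b)$. Put $A=M/\kappa$, which is large when $M$ is. Stopping is optimal for $y\ge k+\log A$, because continuing yields at most $M-\kappa$. It is optimal for $y\le-KA$, because any reward is then at least $A$ periods away. For $-A/C\le y\le\log A-C$, Wald's identity shows that waiting until the score exceeds $\max\{y,k\}+1$ is strictly better than stopping. Therefore
\begin{equation}\label{eq:ab}
b=\log A+O(1),\qquad\log a=\log A+O(1),
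\end{equation}
uniformly in $\kappa$.

\paragraph{Step 2: making the agent indifferent.}
For a test satisfying \eqref{eq:ab}, the winning probabilities obey $1-p_1\le e^{-a}$ and $e^{-b-K}p_1\le p_0\le e^{-b}$. Also $I\,\E^1\tau=b+O(1)$. The agent's gain from always working rather than never working is thus
\begin{equation}\label{eq:S}
S=M(p_1-p_0)-c\E^1\tau=M-(c/I)\log A+O(1).
\end{equation}
For large $M$ this is positive at $\kappa=c/2$ and negative for small $\kappa$. So some $\kappa^*>0$ is a limit both of values with $S\ge0$ and of values with $S\le0$.

Along each of the two sequences, pass to a subsequence on which both thresholds are monotone. The continuation intervals converge pointwise to an interval, possibly containing its endpoints. The exit times converge and are dominated by the exit time from a fixed bounded interval. The two limit tests are therefore optimal stopping rules at $\kappa^*$, one with $S\ge0$ and one with $S\le0$.

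Mix them so that $S$ averages to zero. If the agent works, the lottery earns exactly the upper bound $(\lambda-1)U(0)$. By \eqref{eq:ab} and \eqref{eq:S}, both tests have $M=cb/I+O(1)$ and $\log a=b+O(1)$. Profit is the average of $\mu[(1-c)p_1-p_0]$, which gives the stated order of the loss. It remains to prove obedience.

\paragraph{Step 3: three estimates.}
Fix either test. Let $V(y)$ and $R(y)$ now denote the agent's payoffs from always and never working at score $y$, both equal to the payment outside the interval. For large $M$ there is a constant $\delta>0$ such that the following hold inside the interval.

\begin{enumerate}
\item[(a)] $V(y)-\E^0V(y+\xi)$ is at least $\delta$ if $y\ge-a/2$, and at least $-Ca$ always.
\item[(b)] $R(y)+c-\E^1R(y+\xi)$ is at least $\delta$ if $y\le b/2$, and at least $-M$ always.
\item[(c)] No plan yields more than $\overline V(y)=(c/I)\log(1+e^y)+C$ from $y$. Moreover $\overline V-V\le C(1+y^-)$ and $\overline V-R\le C(1+y^+)$.
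\end{enumerate}

For (a), a working agent exits at the bottom with probability at most $e^{-a-y}$. So $V(y)=M-c\,m(b-y)+O(ae^{-a-y})$, with the left limit of $m$ if the interval is open at $b$. Now apply Lemma~\ref{lem:delay}, and note that $|V|\le Ca$. For (b), use $0\le R(y)\le M\min\{1,e^{y-b}\}$.

For (c), Jensen's inequality and $\E^0e^\xi=\E^1e^{-\xi}=1$ show that $\log(1+e^{Y_t})$ has drift at most $0$ under shirking and at most $I$ under work. So $\overline V(Y_t)$ less accumulated cost is a supermartingale, and $\overline V(Y_\tau)\ge w$. The two comparisons follow from $R\ge0$ and $V(y)\ge M-c(b-y+K)/I-Me^{-a-y}$, since $Me^{-a-y}\le1+y^-$ for large $M$.

\paragraph{Step 4: obedience.}
Fix an integer $L\ge2$ with $\rho^L\le e^{-2K}$. Choose a large integer $s$, and then take $M$ large. Classify plans by their first $Ls$ periods.

\emph{Fewer than $s$ periods of shirking.} Let $t_1>Ls$ be the date of the $s$th shirk, possibly infinite. Up to $t_1$, the density of $\Prb^\alpha$ with respect to $\Prb^1$ lies in $[e^{-Ks},e^{Ks}]$. By Lemma~\ref{lem:tail},
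\[
\Prb^\alpha(Y_t\le-x\mid\tau>t)\le e^{2Ks}(\rho^t+\varepsilon_B)e^{-\zeta x}\qquad(t\le t_1).
\]
Consider the payoff from following the plan through period $t$ and working thereafter. It starts at $V(0)$ and is unchanged by a period of work. By (a) and the display with $x=a/2$, a shirk in period $t\le t_1$ lowers it by at least $\frac\delta2\Prb^\alpha(\tau>t-1)$. If $t_1=\infty$, the plan therefore yields at most $V(0)$. If $t_1<\infty$, the choice of $L$ gives $\E^\alpha[Y_{t_1}^-\mid\tau>t_1]\le2/\zeta$. By (c), the plan then yields at most
\[
V(0)-\Prb^\alpha(\tau>t_1)\bigl[s\delta/2-C(1+2/\zeta)\bigr]\le V(0),
\]
provided $s$ is large.

\emph{Fewer than $s$ periods of work.} The same argument, using (b) and the second bound of Lemma~\ref{lem:tail}, shows that the plan yields at most $R(0)$. Here we use $Me^{-\zeta b/2}\to0$.

\emph{At least $s$ periods of each.} Let $n_1$ and $n_0$ count the periods of work and shirking, and put $I_0=-\E^0\xi>0$. The test cannot end by date $Ls$ when $M$ is large. The score $Y_{Ls}$ has mean $In_1-I_0n_0$ and variance at most $K^2Ls$. By (c), the plan yields at most
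\[
-cn_1+\frac cI\Bigl[(In_1-I_0n_0)^++K\sqrt{Ls}\Bigr]+C\ \le\ -cs\min\{1,I_0/I\}+C\sqrt s .
\]
For large $s$ this is negative, and hence less than $R(0)$.

The classification is the same for both tests. Under the lottery, every plan is therefore no better than always working or no better than never working. These two are equally good by Step~2. The lottery is obedient and attains the upper bound. \qed

\end{document}
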